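\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\smallqed}{{\tiny ($\Box$)}\medskip}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Transversals in Hypergraphs with Maximum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a hypergraph with $n$ vertices, $m$ edges, maximum degree at most three and transversal number $\tau(H)$. Henning and Yeo [Electron. J. Combin. 23(3) (2016), P3.50] proved that $\tau(H)\le n/4+m/6$ if $H$ is $4$-uniform. They deduced this from an inequality for edges of sizes two, three and four that involves an infinite exceptional family. We give a short proof of that inequality in its full form. The Gallai--Edmonds theorem reduces the problem to hypergraphs with $2\tau(H)=m+1$, and one decomposition of these hypergraphs replaces the long case analysis. With different weights, the same decomposition gives $\tau(H)\le n/k+m/6$ in the $k$-uniform case for every $k$, as Henning and Yeo conjectured.
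\end{abstract}

\section{Notation and Definitions}

Hypergraphs are finite, and their edges are nonempty and may be repeated. We write $n(H)$, $m(H)$ and $e_i(H)$ for the numbers of vertices, of edges and of $i$-edges (edges of size $i$) of $H$. The degree of a vertex $v$ is $d_H(v)$, and the maximum degree is $\Delta(H)$. A \emph{transversal} is a set of vertices meeting all edges. Its least possible size is $\tau(H)$, and a transversal of that size is a \emph{$\tau(H)$-set}. For a set $A$ of edges, $V(A)$ is their union, and $H-A$ is obtained by deleting these edges and keeping all vertices.

A \emph{pairing} of a set of edges is a partition of it into pairs of intersecting edges. We call $H$ \emph{heavy} if $2\tau(H)>m(H)$. Note that a heavy hypergraph has a heavy component. We call $H$ \emph{tight} if it is connected, $2\tau(H)=m(H)+1$, and $E(H)\setminus\{e\}$ has a pairing for every edge $e$. A tight hypergraph is heavy and has an odd number of edges.

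Let $H$ be tight, take a pairing of $E(H)\setminus\{e\}$, and choose a common vertex from each pair. These at most $\tau(H)-1$ vertices meet all edges other than $e$. So they miss $e$, and adding any vertex of $e$ gives a $\tau(H)$-set. This proves two facts.
\begin{description}
\item[(T1):] Every vertex of a tight hypergraph $H$ lies in a $\tau(H)$-set.
\item[(T2):] If $H$ is tight, then no pair in a pairing of $E(H)\setminus\{e\}$ has a common vertex that lies in $e$.
\end{description}

\section{The Exceptional Family $\cB$}

Both definitions in this section are due to Henning and Yeo~\cite{HY16}.

\begin{definition}
The family $\cB$ consists of the hypergraphs that can be built by the following steps, in which $x$ and $y$ are new vertices.
\begin{description}
\item[(A):] Take a copy of $H_2$, the hypergraph consisting of a single $2$-edge.
\item[(B):] In a member of $\cB$, replace a $2$-edge $P$ by $P\cup\{x\}$, $P\cup\{y\}$ and $\{x,y\}$.
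\item[(C):] Do the same with a $3$-edge $P$.
\item[(D):] Take two disjoint members of $\cB$, with $2$-edges $P_1$ and $P_2$ respectively, and replace these two edges by $P_1\cup\{x\}$, $P_2\cup\{x\}$ and $P_1\cup P_2$.
\end{description}
\end{definition}

\begin{definition}
The number of components of $H$ that lie in $\cB$ is $b(H)$. The largest number of vertex-disjoint subhypergraphs of $H$ that lie in $\cB$ and are each met by exactly one further edge of $H$ is $b^1(H)$.
\end{definition}

\section{Main Results}

Write $\cH$ for the class of hypergraphs $H$ with $\Delta(H)\le3$ whose edges have size $2$, $3$ or $4$. Our purpose is to give a short proof of the main theorem of~\cite{HY16}.

\begin{thm}[\cite{HY16}]\label{t:main}
Every $H\in\cH$ satisfies
\[
24\tau(H)\le 6n(H)+4e_4(H)+6e_3(H)+10e_2(H)+2b(H)+b^1(H),
\]
with strict inequality when $b^1(H)$ is odd.
\end{thm}

Each of the steps (A)--(D) creates an edge of size less than four, so $b(H)=b^1(H)=0$ when $H$ is $4$-uniform. If $H$ is also $3$-regular, then $4m(H)=3n(H)$. Theorem~\ref{t:main} therefore contains the following bounds.

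\begin{thm}[\cite{HY16}]\label{t:four}
Every $4$-uniform hypergraph $H$ with $\Delta(H)\le3$ satisfies $\tau(H)\le n(H)/4+m(H)/6$. In particular, $\tau(H)\le 3n(H)/8$ if $H$ is $3$-regular.
\end{thm}

The proof of Theorem~\ref{t:main} is given in Sections~\ref{s:prelim} and~\ref{s:main}. Section~\ref{s:allk} is not needed for it. There we reuse two of the lemmas to prove a conjecture from~\cite{HY13}, which also gives a proof of Theorem~\ref{t:four} that does not involve $\cB$.

\begin{thm}\label{t:allk}
For every $k\ge2$, every $k$-uniform hypergraph $H$ with $\Delta(H)\le3$ satisfies $\tau(H)\le n(H)/k+m(H)/6$.
\end{thm}

\subsection{Motivation}

For $3$-regular $4$-uniform hypergraphs of order $n$, the bound $3n/8$ followed the bounds $5n/12$ of Chv\'atal and McDiarmid~\cite{CM}, $7n/18$ of Lai and Chang~\cite{LC}, and $8n/21$ of Thomass\'e and Yeo~\cite{TY}. The proof of Theorem~\ref{t:main} in~\cite{HY16} (arXiv version) uses a thirteen-part lemma on $\cB$ and twenty-one claims on a minimum counterexample, and it must track the changes in $b$ and $b^1$ under each reduction. In the proof below these two parameters appear only in a final count, and the induction uses a single lemma on $\cB$.

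Theorem~\ref{t:allk} was known for $k\le4$ and for $\Delta(H)\le2$; see~\cite{CM,HY13,HY16}. Its $3$-regular case with $k=6$ is the Tuza--Vestergaard conjecture, proved by Henning, L\"owenstein and Yeo~\cite{HLY}. Recently Berger and Holzman~\cite{BH} determined the integrality gap of the $3$-set cover problem. In our language, $\tau(H)\le\frac32\tau^*(H)$ when $\Delta(H)\le3$, where $\tau^*$ is the fractional transversal number. This gives $\tau(H)\le 3n(H)/(2k)$ for $k$-uniform $H$, so the $3$-regular case of Theorem~\ref{t:allk} is already known for all $k$. When $H$ is not $3$-regular, that estimate is weaker than Theorems~\ref{t:four} and~\ref{t:allk}.

Several of our tools have earlier sources. Lemma~\ref{l:tight} is a form of Gallai's theorem on colour-critical graphs, as extended by Stehl\'{\i}k~\cite{St} and Seb\H{o}~\cite{Se}, and it is close to the packing theory of Cornu\'ejols, Hartvigsen and Pulleyblank~\cite{CHP}. The weights in Section~\ref{s:main}, and the idea of merging the two edges that meet a small subhypergraph, come from~\cite{HY16}. Applying induction to a subhypergraph with a gadget attached is familiar from the potential method of Kostochka and Yancey~\cite{KY}. Campbell~\cite{Ca} uses a two-edge gadget and a Hall-type count like those in Lemma~\ref{l:dec}, in the solution of a different problem that takes Theorem~\ref{t:four} as an input.

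\section{Preliminary Lemmas}\label{s:prelim}

We use only two results without proof; see~\cite{LP} for both. Hall's theorem says that finitely many sets have distinct representatives if any $j$ of them together contain at least $j$ elements. The other is the Gallai--Edmonds theorem.

\begin{thm}[Gallai--Edmonds]\label{t:GE}
In a graph $G$, let $U$ be the set of vertices missed by at least one maximum matching, and let $A$ be the set of vertices outside $U$ with a neighbour in $U$. Let $K_1,\dots,K_q$ be the components of $G[U]$. Then $K_i-u$ has a perfect matching for every vertex $u$ of $K_i$. Every maximum matching of $G$ misses exactly $q-|A|$ vertices, and its edges inside $K_i$ cover all but one vertex of $K_i$.
\end{thm}

\begin{lem}\label{l:tight}
Every hypergraph $H$ has a set $A$ of edges such that $H-A$ has at least $2\tau(H)-m(H)+|A|$ tight components.
\end{lem}
\proof A \emph{star} is a nonempty set of edges with a common vertex, so $\tau(H)$ is the least number of stars that partition $E(H)$. Among the partitions into $\tau(H)$ stars, choose one with the fewest singletons, say $p$. Then $m(H)\ge2\tau(H)-p$.

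Call a star of this partition \emph{large} if it has at least three edges. Let $G$ be the intersection graph of the edges that are not in large stars. The stars of size two form a maximum matching of $G$, since a larger matching would give fewer stars. Consequently every maximum matching of $G$, together with the large stars and $p$ singletons, is a partition into $\tau(H)$ stars. Apply Theorem~\ref{t:GE} to $G$. We have $q-|A|=p\ge2\tau(H)-m(H)$, so it suffices to show that each $K_i$ forms a tight component of $H-A$.

Let $e$ be an edge of $H$ belonging to $K_i$, and take the partition given by a maximum matching that misses $e$. If $e$ met an edge $f$ of a large star, then moving $f$ to the star $\{e\}$ would reduce the number of singletons. Hence $K_i$ forms a component $D$ of $H-A$. In this partition $E(D)$ is the union of $(m(D)+1)/2$ stars, and it cannot be partitioned into fewer. Thus $2\tau(D)=m(D)+1$. Theorem~\ref{t:GE} supplies the required pairings.\qed

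The next lemma is the centre of the proof. It decomposes a tight hypergraph and lists the smaller hypergraphs to which we shall apply induction.

\begin{lem}\label{l:dec}
Let $H$ be tight with $\Delta(H)=3$. For some $q\ge1$ there are a set $N$ of $q+1$ edges and tight components $D_1,\dots,D_q$ of $H-N$ with properties {\rm(a)--(c)} below. Here $H_R$ is the rest of $H-N$, and
\[
R=E(H_R),\qquad Z=V(N)\cap V(H_R).
\]
The \emph{trace} of $f\in N$ on $D_i$ is $f\cap V(D_i)$. Two nonempty subsets of $V(N)\cap V(D_i)$ are \emph{separated} if no edge of $N$ meets both.
\begin{description}
\item[(a):] The traces on $D_i$ are pairwise disjoint. At least two are nonempty, and at least three if $q\ge2$.
\item[(b):] If $R=\emptyset$, then $q\ge2$ and $Z\ne\emptyset$. If $R\ne\emptyset$, then $|Z|\ge2$.
\item[(c):] Each of the following hypergraphs is heavy, has maximum degree at most three, and has fewer edges than $H$:
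\begin{description}
\item[(c1):] $D_i$ with two edges $X\cup C$ and $Y\cup C$ added, where $X,Y\subseteq V(D_i)$ are separated and $C$ is a possibly empty set of new vertices;
\item[(c2):] $H_R$ with a nonempty set $Z'\subseteq Z$ added as an edge;
\item[(c3):] the hypergraph $H_0$ formed by $D_1,\dots,D_q$ and the edges of $N$, provided that $R\ne\emptyset$.
\end{description}
\end{description}
\end{lem}
\proof Let $T$ be the set of edges at a vertex $v$ of degree three. Since $\tau(H-T)\ge\tau(H)-1$, we have $2\tau(H-T)-m(H-T)\ge2$. By Lemma~\ref{l:tight} applied to $H-T$, there is a set $W\supseteq T$ of edges such that $H-W$ has at least $|W|-1$ tight components.

For a nonempty family $\cI$ of these components, let $N(\cI)$ be the set of edges of $W$ that meet a member of $\cI$. It is nonempty because $H$ is connected. Take any $f\in N(\cI)$ and a pairing of $E(H)\setminus\{f\}$. Each member of $\cI$ has an odd number of edges, so one of its edges is paired with an edge of $N(\cI)\setminus\{f\}$. Hence
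\begin{equation}\label{e:hall}
|N(\cI)|\ge|\cI|+1 .
\end{equation}
Equality holds for the family of all tight components of $H-W$. Let $\cI=\{D_1,\dots,D_q\}$ be a minimal nonempty family with equality, and put $N=N(\cI)$.

For this family, the pairing above assigns the edges of $N\setminus\{f\}$ bijectively to components $D_i$ that they meet. It therefore restricts to a pairing of $R$, so the edges of $R$ can be met by $|R|/2$ vertices. Together with (T1), it also gives the following.
\begin{description}
\item[$(*)$] For every $f\in N$ we can choose a $\tau(D_i)$-set for each $i$ so that their union meets all edges of $N\setminus\{f\}$.
\end{description}
Since $2\sum_i\tau(D_i)=\sum_i m(D_i)+q=m(H)-|R|-1$, we have
\begin{equation}\label{e:count}
\sum_{i}\tau(D_i)+|R|/2=\tau(H)-1 .
\end{equation}
We next show that
\begin{description}
\item[$(**)$] no $\tau(D_i)$-set meets two edges of $N$.
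\end{description}
Suppose that one meets both $f$ and $g$. By minimality, (\ref{e:hall}) is strict for every nonempty subfamily of $\cI\setminus\{D_i\}$. By Hall's theorem, the other $q-1$ components can then be assigned bijectively to edges of $N\setminus\{f,g\}$ that meet them. Now (T1) and (\ref{e:count}) give a transversal of $H$ of size at most $\tau(H)-1$, which is impossible.

\textbf{(a):} The traces are disjoint by (T1) and $(**)$. The second statement is (\ref{e:hall}) for $\{D_i\}$, which is strict if $q\ge2$.

\textbf{(b):} If $R=\emptyset$, then $T\subseteq N$, so $q\ge2$. Also $v\in Z$, as $v$ is isolated in $H-W$. If $R\ne\emptyset$, then by connectivity some $r\in R$ contains a vertex $z\in Z$. Since $|R|$ is even, a pairing of $E(H)\setminus\{r\}$ pairs some edge of $R$ with an edge of $N$. These two edges have a common vertex in $Z$, and by (T2) it is not $z$.

\textbf{(c):} Every vertex of $X\cup Y$ or of $Z'$ loses an edge of $N$ and gains at most one new edge, so all degrees are at most three. The numbers of edges are less than $m(H)$; for (c1) this uses (b). In (c1), a transversal of size $\tau(D_i)$ would be a $\tau(D_i)$-set meeting both $X$ and $Y$, contrary to $(**)$. So the two new edges raise $\tau$, and the hypergraph is heavy. In (c2), every transversal meets some $f\in N$, so by $(*)$ it extends to a transversal of $H$ with $\sum_i\tau(D_i)$ further vertices. By (\ref{e:count}) it has at least $|R|/2+1$ vertices, while there are $|R|+1$ edges. In (c3), $2\tau(H_0)\ge2\tau(H)-|R|=m(H_0)+1$.\qed

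The last lemma of this section is all that the induction needs to know about $\cB$.

\begin{lem}\label{l:B}
Let $F,F'\in\cB$ be disjoint.
\begin{description}
\item[(a):] If $F$ is not a copy of $H_2$, then it has no vertex of degree one.
\item[(b):] Let $C$ consist of two vertices of degree two in $F$ that lie in the same two edges $f$ and $g$. Let $Z$ be an edge of $F'$ with $|Z|=2$ or $|Z|=|f|=|g|=3$. In $F\cup F'$, delete the edge $Z$ and substitute the vertices of $Z$ for those of $C$ in $f$ and in $g$. The result lies in $\cB$.
\end{description}
\end{lem}
\proof Fix a construction of $F$. A vertex is created either with degree one by (A), or with degree two by another step. In the latter case its two edges have no other vertex in common. After that its degree changes only when an edge $P$ containing it is replaced, and then it lies in two new edges whose intersection is $P$, so its degree rises by one. This proves (a).

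Let $z\in C$. If $z$ were created with degree two, its two edges would never be replaced, and so $f\cap g=\{z\}$, which is false. Thus $z$ is created in a copy of $H_2$. The edge $P$ of this copy is replaced in a step (B) or (D), and the two new edges at $z$ are never replaced. They are therefore $f$ and $g$, and $P=f\cap g=C$.

Now repeat the construction with $F'$ and its edge $Z$ in place of this copy of $H_2$ and its edge. If $|Z|=3$, then $|f|=|g|=3$, so the step in question was (B), and we use (C) instead. No later step replaces $f$ or $g$, so all later steps can still be carried out. They produce the required hypergraph.\qed

\section{Proof of Main Result}\label{s:main}

Put $c_2=1$, $c_3=3$ and $c_4=4$. For $H\in\cH$ define
\[
s(H)=3n(H)-\sum_{e\in E(H)}c_{|e|}=\sum_{v\in V(H)}\bigl(3-d_H(v)\bigr)+e_2(H).
\]
The function $s$ is nonnegative and additive over components, and deleting an edge increases it by at most $4$. Since $2s(H)+12m(H)=6n(H)+4e_4(H)+6e_3(H)+10e_2(H)$, the inequality of Theorem~\ref{t:main} reads
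\begin{equation}\label{e:goal}
6\bigl(2\tau(H)-m(H)\bigr)\le s(H)+b(H)+\tfrac12 b^1(H).
\end{equation}
We shall deduce it from the following special case.

\begin{lem}\label{l:five}
If $H\in\cH$ is heavy, then $s(H)\ge5$. If moreover $H$ is connected and $s(H)=5$, then $H\in\cB$.
\end{lem}
\proof Let $H$ be a counterexample with as few edges as possible. Passing to a heavy component, we may assume that $H$ is connected. We have $s(H)\le5$, and we obtain a contradiction whenever we show that $s(H)\ge6$, or that $s(H)=5$ and $H\in\cB$.

\begin{claim}
$H$ is tight and $\Delta(H)=3$.
\end{claim}
\proof Take $A$ as in Lemma~\ref{l:tight}, so that $H-A$ has at least $|A|+1$ tight components. If $A\ne\emptyset$, the minimality of $H$ gives $s(H)\ge5(|A|+1)-4|A|\ge6$. Hence $A=\emptyset$, so $H$ is tight and $m(H)$ is odd.

Suppose that $\Delta(H)\le2$, and let $n_1$ be the number of vertices of degree one. Counting incidences gives
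\[
s(H)=\tfrac32m(H)+\tfrac12\bigl(e_2(H)+e_4(H)\bigr)+\tfrac32n_1 .
\]
A single edge of size $2$, $3$ or $4$ has $s=5$, $6$ or $8$, and $H_2\in\cB$, so $m(H)\ge3$. As $s(H)$ is an integer at most $5$, we get $m(H)=3$, $n_1=0$, $e_2(H)+e_4(H)=1$ and $s(H)=5$. Every vertex now lies in exactly two of the three edges, so the edge sizes determine $H$. Sizes $3,3,2$ give the result of step (B) on $H_2$, and sizes $3,3,4$ give the result of step (D) on two copies of $H_2$. Thus $H\in\cB$, a contradiction.~\smallqed

Apply Lemma~\ref{l:dec} and adopt its notation. By minimality $s(D_i)\ge5$ for all $i$, and by the definition of $s$,
\begin{equation}\label{e:split}
s(H)=\sum_i s(D_i)-\sum_{f\in N}c_{|f|}+s(H_R).
\end{equation}
If $R=\emptyset$, then $s(H_R)=3|Z|\ge3$. If $R\ne\emptyset$, let $H'$ be the hypergraph in (c2) with $|Z'|=\min\{|Z|,4\}$. Then $H'\in\cH$ by (b), and
\begin{equation}\label{e:rest}
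s(H_R)=s(H')+c_{|Z'|}\ge5+c_{|Z'|}.
\end{equation}
Finally, if $X,Y\subseteq V(D_i)$ are separated and have at most three vertices each, then (c1) with $|C|=1$ gives $s(D_i)+3-c_{|X|+1}-c_{|Y|+1}\ge5$. In particular,
\begin{equation}\label{e:ear}
s(D_i)\ge6,\ 7,\ 9\quad\text{if}\quad(|X|,|Y|)=(1,2),\ (1,3),\ (2,3),\quad\text{respectively.}
\end{equation}

\begin{claim}
$q=1$.
\end{claim}
\proof Suppose that $q\ge2$. By (a), the $k_i$ vertices of $V(N)\cap V(D_i)$ are partitioned into at least three nonempty traces. If $k_i\in\{3,4\}$, then some trace is a single vertex, and separating it from the rest gives $s(D_i)\ge k_i+3$ by (\ref{e:ear}).

If $k_i\ge5$, there are separated sets of sizes $2$ and $3$, so $s(D_i)\ge9$. Indeed, if some trace has at least three vertices, take $Y$ inside it and $X$ outside it. Otherwise let $X$ be a union of traces with $|X|=2$, and take $Y$ outside $X$.

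So $s(D_i)\ge6$ for all $i$. Since $s(H_R)\ge3$, equation (\ref{e:split}) gives $s(H)\ge\sum_i(s(D_i)-4)-1$, and this is at least $6$ if some $k_i\ge5$. Hence all $k_i\le4$. Keeping only the contributions of $D_1$ and $D_2$ to the second expression for $s(H)$, we get
\[
s(H)\ge\bigl(s(D_1)-k_1\bigr)+\bigl(s(D_2)-k_2\bigr)\ge6,
\]
a contradiction.~\smallqed

Write $D=D_1$ and $N=\{f,g\}$, and let $X$ and $Y$ be the traces of $f$ and $g$ on $D$. They are separated by (a), and (b) gives $R\ne\emptyset$ and $|Z|\ge2$. If $|Z|\le4$, then $Z'=Z$, and $H'$ is connected because $H$ is.

Suppose that $|Z|=2$. The connected hypergraphs $H_0$ and $H'$ share just the two vertices of $Z$, so $s(H)=s(H_0)+s(H')-5$. By (c) and minimality, all three values of $s$ equal $5$ and $H_0,H'\in\cB$. By Lemma~\ref{l:B}(a), both vertices of $Z$ lie in $f\cap g$. Lemma~\ref{l:B}(b), applied to disjoint copies of $H_0$ and $H'$, now gives $H\in\cB$, a contradiction.

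Hence $|Z|\ge3$. By (\ref{e:split}) and (\ref{e:rest}),
\[
5\ge s(H)=s(D)-c_{|f|}-c_{|g|}+s(H')+c_{|Z'|}\ge5-4-4+5+3=5 .
\]
Thus $s(H)=s(D)=s(H')=5$, $|f|=|g|=4$ and $|Z|=3$, and so $H'\in\cB$. By (\ref{e:ear}) we have $|X|=|Y|=1$, whence $f=X\cup Z$ and $g=Y\cup Z$. Let $F$ be the hypergraph in (c1) with $|C|=2$. It is connected and $s(F)=5+6-3-3=5$, so $F\in\cB$. Lemma~\ref{l:B}(b), applied to $F$ and $H'$, gives $H\in\cB$. This contradiction proves Lemma~\ref{l:five}.\qed

\noindent\textbf{Proof of Theorem~\ref{t:main}.} Let $H\in\cH$, take $A$ as in Lemma~\ref{l:tight}, and let $H-A$ have $p$ tight components. Among those that lie in $\cB$, let $p_0$, $p_1$ and $p_2$ be the numbers met by no edge, exactly one edge and at least two edges of $A$. Then $p_0\le b(H)$ and $p_1\le b^1(H)$. An edge meets at most four components, so $p_1+2p_2\le4|A|$. By Lemma~\ref{l:five},
\begin{align*}
s(H)&\ge6p-(p_0+p_1+p_2)-4|A|\\
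&\ge6(p-|A|)-p_0-\tfrac12p_1\\
&\ge6\bigl(2\tau(H)-m(H)\bigr)-b(H)-\tfrac12b^1(H).
\end{align*}
This is (\ref{e:goal}). If $b^1(H)$ is odd, the right side of (\ref{e:goal}) is not an integer, so the inequality is strict.\qed

\section{Proof of Theorem~\ref{t:allk}}\label{s:allk}

For an integer $h\ge1$, let $\cH_h$ be the class of hypergraphs $H$ with $\Delta(H)\le3$ and $2h\le|e|\le3h$ for every edge $e$. For $H\in\cH_h$ put
\[
\sigma(H)=2n(H)-\sum_{e\in E(H)}(|e|-h)=\sum_{v\in V(H)}\bigl(2-d_H(v)\bigr)+h\,m(H).
\]
Since $|e|-h\le\frac23|e|$, we have $\sigma(H)\ge0$. The function $\sigma$ is additive over components, and deleting an edge increases it by at most $2h$.

\begin{lem}\label{l:sigma}
If $H\in\cH_h$ is heavy, then $\sigma(H)\ge3h$.
\end{lem}
\proof We use induction on $m(H)$ and may assume that $H$ is connected. If the set $A$ of Lemma~\ref{l:tight} is nonempty, then $\sigma(H)\ge3h(|A|+1)-2h|A|\ge3h$. So let $H$ be tight. If $H$ is a single edge $e$, then $\sigma(H)=|e|+h\ge3h$. If $m(H)\ge3$ and $\Delta(H)\le2$, then $\sigma(H)\ge h\,m(H)\ge3h$. In the remaining case we apply Lemma~\ref{l:dec}. Put $t_i=\sigma(D_i)-2h$, so that $t_i\ge h$ by induction. Then
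\begin{equation}\label{e:psi}
\sigma(H)=\Psi-2h,\quad\text{where}\quad\Psi=\sum_it_i+\sigma(H_R)+\sum_{f\in N}(3h-|f|).
\end{equation}

\noindent\textbf{Case 1: $R\ne\emptyset$.} If $|Z|\ge2h$, then (c2) with $|Z'|=2h$ gives $\sigma(H_R)\ge4h$, so $\Psi\ge5h$, as required. Otherwise add the edge $Z$ to $H_R$ and enlarge it by $2h-|Z|$ new vertices. The enlargement does not change $\tau$, so (c2) gives $\sigma(H_R)+2(2h-|Z|)-h\ge3h$, that is, $\sigma(H_R)\ge2|Z|$. By (c3),
\[
\sigma(H)=\sigma(H_0)+\sigma(H_R)-2|Z|\ge3h .
\]

\noindent\textbf{Case 2: $R=\emptyset$.} Now $q\ge2$ and $\sigma(H_R)=2|Z|$. We show that $\Psi\ge5h$, and so we may assume that $t_i<4h$ for all $i$. If $X,Y\subseteq V(D_i)$ are separated and $|Y|\le|X|\le\min\{|Y|+h,3h\}$, then (c1) with $|C|=3h-|X|$ gives
\begin{equation}\label{e:ear2}
t_i\ge|X|+|Y|-h .
\end{equation}

Let $f_i\in N$ have a largest trace on $D_i$. This trace and the union of the other traces are separated; call their sizes $\alpha$ and $\beta$, where $\alpha\ge\beta$. We cannot have both $\alpha\ge3h$ and $\beta\ge2h$, since (\ref{e:ear2}) would give $t_i\ge4h$. There are two possibilities.
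\begin{itemize}
\item If $\alpha\le\beta+h$, call $D_i$ \emph{balanced}. Then $\alpha\le3h$, so by (\ref{e:ear2}) the traces on $D_i$ have total size $\alpha+\beta\le t_i+h$.
\item If $\alpha>\beta+h$, then $\beta<2h$, and (\ref{e:ear2}) with sizes $\beta+h$ and $\beta$ gives $t_i\ge2\beta$. So every edge of $N\setminus\{f_i\}$ has a trace of size at most $\beta\le t_i/2$ on $D_i$.
\end{itemize}
Let $j-1$ be the number of balanced components. As $|N|=q+1$, there is a set $M\subseteq N$ of $j$ edges that contains $f_i$ for no unbalanced $D_i$.

If $j=1$ and $M=\{f\}$, then $|f|\le\frac12\sum_it_i+|Z|$, so $\Psi\ge2|f|+(3h-|f|)\ge5h$. If $j\ge2$, then $t_i\ge h$ implies $t_i+h\le\frac j2t_i+\frac{4-j}2h$, and therefore
\[
\sum_{f\in M}|f|\le\frac j2\Bigl(\sum_it_i+2|Z|\Bigr)+\frac{(j-1)(4-j)}2\,h .
\]
The last term is at most $h$. Adding $\sum_{f\in M}(3h-|f|)$ to both sides gives $3hj\le\frac j2\Psi+h$, so $\Psi\ge6h-2h/j\ge5h$.\qed

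\noindent\textbf{Proof of Theorem~\ref{t:allk}.} Replace every vertex of $H$ by three copies lying in the same edges. This changes neither $\tau$ nor $m$, and the result $H^*$ lies in $\cH_h$ for $h=k$. Take $A$ as in Lemma~\ref{l:tight} for $H^*$, and let $H^*-A$ have $p$ tight components. By Lemma~\ref{l:sigma},
\[
6n(H)-2k\,m(H)=\sigma(H^*)\ge3kp-2k|A|\ge3k\bigl(2\tau(H)-m(H)\bigr).
\]
Rearranging gives $\tau(H)\le n(H)/k+m(H)/6$.\qed

\section{Closing Comment}

Theorem~\ref{t:allk} has a form with no condition on edge sizes: if $\Delta(H)\le3$, then
\[
\tau(H)\le\tau^*(H)+m(H)/6 .
\]
To see this, take a rational optimal fractional transversal $x$ with common denominator $k\ge2$. Replace each vertex $v$ by $kx(v)$ copies and shrink every edge to size $k$. The new hypergraph has $k\tau^*(H)$ vertices and transversal number at least $\tau(H)$, so Theorem~\ref{t:allk} applies. Since $m(H)\le3\tau^*(H)$, we recover the Berger--Holzman bound $\tau(H)\le\frac32\tau^*(H)$.

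\end{document}
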